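\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\IP}{\mathbb P}
\newcommand{\IH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\Olog}{\Omega^1_{\log}}
\DeclareMathOperator{\hhh}{H}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Supercongruences for BPS state counts]{Supercongruences for relative BPS state counts of toric del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

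\begin{abstract}
Van Garrel, Wong and Zaimi proved that the relative BPS state counts of toric del Pezzo surfaces are integers. At an odd prime $p$, this amounts to congruences modulo $p^{2r}$ between relative Gromov--Witten invariants. The strongest known divisibility theorem for local BPS state counts raises the modulus to $p^{4r}$. We prove the congruences modulo $p^{5r}$ for $p\geq7$, and modulo $5^{5r-1}$ for $p=5$. Neither exponent can be increased. Equivalently, if $\beta$ is a primitive class of anticanonical degree $w$, then five times the local BPS state count of $d\beta$ is divisible by $d^2w$ in $\Z[1/6]$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Local BPS state counts}

Let $S$ be a smooth del Pezzo surface and $E\subset S$ a smooth anticanonical curve. For $\gamma\in\hhh_2(S,\Z)$ put $w(\gamma)=E\cdot\gamma$. The genus $0$ Gromov--Witten invariants $I_{K_S}(\gamma)$ of the total space of $K_S$ determine the \emph{local BPS state counts} $n_\gamma$ through
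\begin{equation}\label{eq:local}
I_{K_S}(\gamma)=\sum_{k|\gamma}\frac1{k^3}\,n_{\gamma/k}.
\end{equation}
These are integers, by Peng \cite{Peng} and Konishi \cite{Kon} when $S$ is toric, and by Ionel--Parker \cite{IP} in general.

\subsection{Relative BPS state counts}

Let $N_\gamma$ be the genus $0$ Gromov--Witten invariant of $(S,E)$ in class $\gamma$, with maximal tangency at one unspecified point of $E$. Gathmann \cite{Gat} for $\IP^2$, and van Garrel--Graber--Ruddat \cite{GGR} in general, proved that
\begin{equation}\label{eq:loglocal}
N_\gamma=(-1)^{w(\gamma)+1}\,w(\gamma)\,I_{K_S}(\gamma).
\end{equation}
Throughout, $\beta$ is a primitive effective class, $w=w(\beta)$ and $N_S[dw]=N_{d\beta}$. Gross--Pandharipande--Siebert \cite{GPS} define the \emph{relative BPS state counts} $n_S[dw]$ by
\[
N_S[dw]=\sum_{k|d}\frac1{k^2}\binom{dw-k-1}{k-1}\,n_S[dw/k],
\]
and conjecture that they are integers. Our starting point is the following result.

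\begin{thm}[van Garrel--Wong--Zaimi \cite{GWZ}]\label{thm:GWZ}
There is a unipotent integer matrix $C$, depending only on $w$, such that
\begin{equation}\label{eq:C}
\sum_{k|d}C_{dk}\,n_S[kw]=(-1)^{dw+1}\,dw\,n_{d\beta}.
\end{equation}
Thus all $n_S[dw]$ are integers if and only if all $dw\,n_{d\beta}$ are. In particular, the $n_S[dw]$ are integers when $S$ is toric.
\end{thm}

\subsection{Main result}

Let $p$ be an odd prime and set $N_S[dw/p]=0$ if $p\nmid d$. For $s\geq2$, consider the congruences
\begin{equation}\label{eq:cong}
d^2N_S[dw]\equiv(d/p)^2N_S[dw/p]\mod p^{s\ord_p(d)}\Z_{(p)}\qquad(d\geq1).
\end{equation}
By theorem \ref{thm:GWZ} and lemma \ref{lem:comb} below, the $p$-integrality of the relative BPS state counts is the case $s=2$. We determine the largest $s$ that is valid for all toric $S$ and all $p\geq7$.

\begin{thm}\label{thm:main}
Let $S$ be a toric del Pezzo surface. For every primitive effective class $\beta$ and all $d\geq1$,
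\[
5\,n_{d\beta}\in d^2w\,\Z[1/6].
\]
\end{thm}

Equation \eqref{eq:C} and lemma \ref{lem:comb} translate this to the relative side.

\begin{cor}\label{cor:main}
Let $S$ be a toric del Pezzo surface. Then
\[
5\sum_{k|d}C_{dk}\,n_S[kw]\in d^3w^2\,\Z[1/6].
\]
If $p\geq7$ and $r=\ord_p(d)$, then
\[
d^2N_S[dw]\equiv(d/p)^2N_S[dw/p]\mod w^2p^{5r}\Z_{(p)}.
\]
For $p=5$, the same congruence holds modulo $w^2\,5^{5r-1}\Z_{(5)}$.
\end{cor}

The known values for $\IP^2$ (see \cite{CKYZ}) include
\[
n_2=-6,\qquad n_5=1695=3\cdot5\cdot113,\qquad n_7=188454=2\cdot3\cdot7^2\cdot641.
\]
So in theorem \ref{thm:main} the power $d^2$ cannot be raised, the factor $5$ cannot be dropped, and the statement is false at the prime $2$. In particular, \eqref{eq:cong} fails for $s=6$ and $p=7$. We prove nothing at the primes $2$ and $3$, and we leave the non-toric surfaces open.

\subsection{Relationship to the divisibility conjectures of Takahashi and others}

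The integrality of $n_\gamma$ gives \eqref{eq:cong} with $s=3$. Takahashi's conjecture on $(\IP^2,E)$, proved by Bousseau \cite{Bou}, implies $3d\,|\,n_d$. Choi--van Garrel--Katz--Takahashi \cite{CGKT1,CGKT2} conjectured a cohomological form of the divisibility $w(\gamma)\,|\,n_\gamma$ for all del Pezzo surfaces. It was established by Guo--Wu \cite{GuoWu} for $\IP^2$ and by Zhao \cite{Zhao} in general. This gives $s=4$, which to our knowledge was the best available exponent.

Theorem \ref{thm:main} supplies a further factor $d$, which these conjectures do not predict. For example, Takahashi's count $|n_d|/3d$ of maximally tangent rational plane curves is itself divisible by the part of $d$ that is prime to $30$. Our proof uses none of the earlier integrality or divisibility theorems.

\subsection{Relationship to the $p$-adic approach to instanton numbers}

The idea of deducing integrality from Frobenius on the mirror family, using the lift that raises the mirror coordinate to the $p$-th power, is due to Kontsevich--Schwarz--Vologodsky \cite{KSV}. We combine it with the method of Scholl \cite{Sch} for Atkin--Swinnerton-Dyer congruences, which uses the cohomology of symmetric powers of the Gauss--Manin connection. Links between local instanton numbers and modular forms were found by Stienstra \cite{Sti2}. The additional step here is to integrate the Frobenius defect of the prepotential once more, and to recognize the result as the expansion of an integral cohomology class of the same kind as a modular form of weight $4$.

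\subsection{Outline}

Section \ref{sec:comb} restates theorem \ref{thm:main} in terms of numbers $G_\gamma$. Section \ref{sec:mirror} describes the mirror family, and section \ref{sec:frob} realizes the generating series of the $G_\gamma$ in its cohomology. Section \ref{sec:div} deduces the divisibility.

\section{Combinatorics}\label{sec:comb}

\begin{lem}\label{lem:comb}
For an odd prime $p$,
\begin{equation}\label{eq:diff}
d^2N_S[dw]-(d/p)^2N_S[dw/p]=(-1)^{dw+1}\,w\sum_{k|d,\ p\nmid d/k}k^3n_{k\beta}.
\end{equation}
Hence, for $c\in\Q^\times$ and $s\in\Z$, the left side lies in $c\,d^s\Z_{(p)}$ for all $d$ if and only if $w\,n_{d\beta}\in c\,d^{s-3}\Z_{(p)}$ for all $d$.
\end{lem}

\begin{proof}
By \eqref{eq:local} and \eqref{eq:loglocal}, $d^2N_S[dw]=(-1)^{dw+1}w\sum_{k|d}k^3n_{k\beta}$. This gives \eqref{eq:diff}. Every $k$ in \eqref{eq:diff} has $\ord_p(k)=\ord_p(d)$, so the equivalence follows by induction on $d$.
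\end{proof}

From now on fix a prime $p\geq5$. For $w(\gamma)>0$ put
\[
G_\gamma=\frac{N_\gamma-p^{-2}N_{\gamma/p}}{w(\gamma)^2},
\]
where $N$ vanishes on classes that are not integral and effective. The left side of \eqref{eq:diff} is $d^4w^2G_{d\beta}$. So theorem \ref{thm:main} is equivalent to the following statement for all $p\geq5$:
\begin{equation}\label{eq:goal}
5\,G_{p^r\gamma}\in p^r\Z_{(p)}\qquad\text{for all $\gamma$ and all $r\geq0$.}
\end{equation}

We use two standard properties of local BPS state counts; see \cite{CGKT1,KM}. They vanish unless the class is that of a line or a conic, or is nef and big. They are also unchanged when the class is pulled back to a blow-up. By \eqref{eq:diff}, this gives:
\begin{itemize}
\item[(A)] If $\gamma$ is not nef and big, then $G_{p\gamma}=0$.
\item[(B)] If $\pi:S'\to S$ is a birational morphism of toric del Pezzo surfaces, then $G_{\pi^*\gamma}=G_\gamma$.
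\end{itemize}
The surface $S_6$ of degree $6$ dominates every toric del Pezzo surface. By (B), we may therefore assume that $S$ is $\IP^2$, $\IP^1\times\IP^1$ or $S_6$. The first two cases will be needed for the third.

\section{The mirror family}\label{sec:mirror}

\subsection{The curves}

Let $a_1,\dots,a_m\in\Z^2$ generate the rays of the fan of $S$, in cyclic order. Let $D_i$ be the toric divisors and $\kappa=E^2$. Then $(m,\kappa)$ is $(3,9)$, $(4,8)$ or $(6,6)$, so $p\nmid m\kappa$. In each case $\sum a_i=0$ and $E\cdot D_i=\kappa/m$, and a rotation in $\mathrm{SL}_2(\Z)$ sends each $a_i$ to $a_{i+1}$.

Let $A$ be the $p$-adic completion of $\Z[v_1,\dots,v_m]_{(p)}$, a discrete valuation ring with residue field $\mathbb F_p(v_1,\dots,v_m)$. Put
\[
W=\sum_iv_ix^{a_i}\in A[x_1^{\pm1},x_2^{\pm1}],\qquad v^\gamma=\prod_iv_i^{D_i\cdot\gamma}.
\]

\begin{lem}\label{lem:jac}
Over an algebraic closure of $A/p$, the function $W$ has $m$ critical points. They are nondegenerate and have distinct critical values. On this set of points, $1$ and the $v_ix^{a_i}$ span a space of functions of dimension $m-1$.
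\end{lem}

\begin{proof}
Filter the Laurent polynomials by the dilates of the Newton polygon of $W$. The graded ring is the Stanley--Reisner ring of the fan, with generators $v_ix^{a_i}$, and the $x_j\partial_{x_j}W$ become its linear relations. So the graded Jacobian ring of $W$ is a quotient of the cohomology ring of $S$, whose pieces have dimensions $1,m-2,1$. All claims follow once we exhibit $m$ distinct critical values.

For $m=3$ these are the cube roots of $27v_1v_2v_3$. For $m=4$ they are $\pm2\sqrt{v_1v_3}\pm2\sqrt{v_2v_4}$. For $m=6$, scale $v_2,v_4,v_6$ by a parameter tending to $0$. Three critical values tend to the cube roots of $27v_1v_3v_5$, and three are asymptotic to $-v_{i-1}v_{i+1}/v_i$ with $i=2,4,6$.
\end{proof}

Close up the curves $W=u$ in the toric surface of the Newton polygon. The resulting pencil has one base point on each boundary divisor. We obtain a family of stable $m$-pointed curves of genus one over $\IP^1_A$, with coordinates $u$ and $z=1/u$. Write $\theta=z\partial_z$.

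The fiber at $\infty$, where $z=0$, is the toric boundary. In the chart $XY=T^{\kappa/m}$ around its $i$-th node, with $T=x^{-a_i}$, the curve is $T=z(v_i+\cdots)$. Hence over $A[[z]]$ the family is a Tate curve, with parameter
\begin{equation}\label{eq:leading}
q=\pm(v_1\cdots v_m)^{\kappa/m}z^\kappa\,(1+O(z)).
\end{equation}
By lemma \ref{lem:jac}, the other singular fibers lie over a divisor $\Delta\subset\mathbb A^1_A$ that is finite \'etale of degree $m=12-\kappa$, and they are of type $I_1$.

On the fibers we have the differentials
\[
\omega=\Res\frac{d\log x_1\wedge d\log x_2}{u-W},\qquad\nu_i=v_ix^{a_i}\omega,\qquad\sum_i\nu_i=u\omega.
\]
Let $[\,\cdot\,]_0$ denote the constant term in $x$, and put
\[
M=\sum_{k\geq1}\frac{[W^k]_0}k\,z^k,\qquad Q=ze^M,\qquad t=\log Q,\qquad\varpi=\theta t.
\]
Let $\sigma$ be the Frobenius lift $v_i\mapsto v_i^p$ of $A$. Since $[W^{pk}]_0\equiv\sigma[W^k]_0$ modulo $pkA$, Dwork's lemma gives $e^M\in A[[z]]$. Thus $A[[z]]=A[[Q]]$.

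The only input from Gromov--Witten theory in this section is the local mirror theorem \cite{Giv,CKYZ}, in the following form.

\begin{thm}\label{thm:mirror}
We have $u\omega=\varpi e_0$, where $e_0$ is the canonical differential of the Tate curve with a suitable sign, and
\[
q=\pm(v_1\cdots v_m)^{\kappa/m}\,Q^\kappa\exp\Big(\sum_\gamma w(\gamma)N_\gamma\,v^\gamma Q^{w(\gamma)}\Big).
\]
\end{thm}

We recall how this follows from the usual formulation. By \eqref{eq:loglocal}, Givental's theorem for $K_S$ is the identity
\[
z^E\sum_\gamma v^\gamma z^{w(\gamma)}\frac{\prod_{j=0}^{w(\gamma)-1}(E+j)}{\prod_i\prod_{j=1}^{D_i\cdot\gamma}(D_i+j)}
=e^{tE}+\sum_{\gamma\neq0}N_\gamma v^\gamma Q^{w(\gamma)}\,[\mathrm{pt}]
\]
in $\hhh^*(S)$, where $\prod_{j=1}^{-l}$ means the inverse of $\prod_{j=1-l}^0$. Multiply by $\prod v_i^{D_i}$ and apply $\theta$. The left side becomes $E$ times the series whose components are the solutions of the GKZ system of $u\omega$; see \cite{Sti1}. These solutions are determined by their leading terms. By \eqref{eq:leading}, the two periods $u\omega/e_0$ and $(u\omega/e_0)\log(\pm q)$ are therefore the coefficients of $E$ and $[\mathrm{pt}]$. Reading these off the right side gives the theorem.

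\subsection{The Gauss--Manin connection}

Write $\Olog=\Omega^1_{\IP^1_A/A}(\log(\Delta+\infty))$. Let $\cH\subset\cH^\circ$ be the first logarithmic de Rham cohomology of the fibers, respectively of the fibers with the marked points removed. These are vector bundles on $\IP^1_A$ with a Hodge filtration $F$ and a connection $\nabla$ with values in $\Olog$. The residues of $\nabla$ are nilpotent, and we denote them by $R$.

The quotient $\cH^\circ/\cH$ is the constant bundle of residue vectors with sum zero. The line $F^1\cH$ is generated by $\omega$ on $\mathbb A^1$ and by $u\omega$ at $\infty$. Hence $F^1\cH\cong\cO(1)$ and $\cH/F^1\cH\cong\cO(-1)$, and
\[
\xi=u\omega\,\frac{dz}z=-\omega\,du
\]
generates $F^1\cH\otimes\Omega^1(\log\infty)$. Near $\infty$ we have $\xi=e_0\,dt$. The form $\nu_i$ has residues $1$ and $-1$ at two consecutive marked points and no other poles. So $\omega,\nu_1,\dots,\nu_m$ is a basis of
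\[
V=\hhh^0(\IP^1_A,F^1\cH^\circ).
\]
The connection also differentiates with respect to the $v_i$, and differentiating under the residue gives
\begin{equation}\label{eq:nu}
\nabla_\theta\,\nu_i=\nabla_{v_i\partial_{v_i}}(u\omega).
\end{equation}

Let $\cE=\cH\cdot\cH^\circ\subset\Sym^2\cH^\circ$, so that $F^2\cE=F^1\cH\cdot F^1\cH^\circ$. Along $\Delta$, the Picard--Lefschetz formula shows that $R\omega$ spans a complement to $F^1$ in both $\cH$ and $\cH^\circ$, and that $R\nu_i$ is $R\omega$ times the value of $v_ix^{a_i}$ at the node. Consequently, on $\cE|_\Delta$ the image of $R$ is $R\omega\cdot\cH^\circ$, which is a complement to $F^2\cE$.

Over $A[[z]]$, the bundle $\cH$ has the standard basis $e_0,e_1$ of the Tate curve \cite[appendix 1]{Katz}, with
\[
\nabla e_0=e_1\,d\log q,\qquad\nabla e_1=0.
\]
We choose the sign of the cup product on $\cH$ so that $\langle e_1,e_0\rangle=1$. The sections $\nu_1,\dots,\nu_m,e_1$ form a basis of $\cH^\circ$ over $A[[z]]$. Define a linear form with values in $A[[z]]$ by
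\[
\per(\nu_i)=\frac1m+v_i\partial_{v_i}M,\qquad\per(e_1)=0,
\]
and extend it multiplicatively to $\cE$. Then $\per(u\omega)=\varpi$ and $\per(e_0)=1$. By \eqref{eq:nu},
\[
\nabla_\theta\nu_i=(v_i\partial_{v_i}\varpi)\,e_0+\varpi\,(v_i\partial_{v_i}\log q)\,e_1.
\]
Hence $\per$ is horizontal, and on the fiber of $\cH^\circ$ at $\infty$,
\begin{equation}\label{eq:Rinfty}
R=\kappa\,\per(\,\cdot\,)\,e_1.
\end{equation}

\begin{lem}\label{lem:jets}
Let $\cF=\per(V)$. The map $\cF\to A[[z]]/(z^{m-1})$ is an isomorphism.
\end{lem}

\begin{proof}
We have $\sum_ia_i\per(\nu_i)=0$, so $\cF$ is generated by $m-1$ elements, and it suffices to prove surjectivity. The module $\cF$ contains $\varpi=1+O(z)$ and $z\varpi$. This settles $m=3$. It also contains $\partial M$ for each derivation $\partial=\sum c_iv_i\partial_{v_i}$ with $c_i\in A$ and $\sum c_i=0$, that is, with $\partial(v_1\cdots v_m)=0$.

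For $m=4$, we have $M=(v_1v_3+v_2v_4)z^2+O(z^4)$, and we take $\partial=v_1\partial_{v_1}-v_2\partial_{v_2}$. For $m=6$, let $s_2,s_4,s_6$ be the elementary symmetric functions of $v_1v_4,v_2v_5,v_3v_6$, and let $s_3=v_1v_3v_5+v_2v_4v_6$. Then
\[
M=s_2z^2+2s_3z^3+\left(\tfrac32s_2^2+3s_4\right)z^4+O(z^5).
\]
The differentials of $s_2,s_3,s_4,s_6$ are linearly independent modulo $p$. So $\partial s_2,\partial s_3,\partial s_4$ can be prescribed freely while $\partial s_6=0$.
\end{proof}

\subsection{Cohomology}

Cover the $p$-adic completion of $\IP^1_A$ by $U_1$, the complement of $\Delta$ and of $u=0$, and by $U_2=\mathbb A^1$. For any of the bundles above, a \emph{cocycle} is a triple $(\eta_1,\eta_2,\tau)$. Here $\eta_i$ is a logarithmic form on $U_i$ with values in the bundle, $\tau$ is a section over $U_1\cap U_2$, and $\eta_2-\eta_1=\nabla\tau$. The coboundaries are the triples $(\nabla f_1,\nabla f_2,f_2-f_1)$, and the quotient is the first logarithmic de Rham cohomology.

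Call a form \emph{admissible} if its residue along $\Delta$ lies in $\im R$, and a cocycle admissible if $\eta_2$ is. Let $\IH(\cH)$ and $\IH(\cE)$ be the modules of classes of admissible cocycles.

\begin{lem}\label{lem:H1}
We have $\IH(\cH)=A[\xi]\oplus(A\otimes_{\Z_p}L)$, where $L=\sum_i\Z_p[\nabla\nu_i]$ is free of rank $m-3$.
\end{lem}

\begin{proof}
Since $\hhh^1(\IP^1_A,\cH)=0$, the module $\IH(\cH)$ consists of the global admissible forms modulo $\nabla\omega$ and $\nabla(u\omega)$. The sheaf of admissible forms is an extension of $(\cH/F^1)\otimes\Olog\cong\cO(m-2)$ by $\cO\xi$. So its global sections modulo $A\xi$ form a free module of rank $m-1$.

The forms $\nabla\omega$ and $\nabla\nu_i$ are admissible, and their residues are $R\omega$ times the values of $1$ and $v_ix^{a_i}$ at the nodes. By lemma \ref{lem:jac} and Nakayama's lemma they generate this free module. The residues of $\nabla\omega$ and $\nabla(u\omega)$ are independent modulo $p$, so $\IH(\cH)/A[\xi]$ is free of rank $m-3$ and generated by the $[\nabla\nu_i]$.

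Finally, the two components of $\sum a_i\nu_i$ are $\pm d\log x_j$, which are horizontal, and $\sum\nu_i=u\omega$. This gives three relations among the $[\nabla\nu_i]$, with integer coefficients and independent modulo $p$. The lemma follows.
\end{proof}

\section{Frobenius}\label{sec:frob}

\subsection{Strong divisibility}

We use three Frobenius lifts extending $\sigma$, all logarithmic along $\Delta+\infty$:
\begin{itemize}
\item $\sigma_1$ on $U_1$, given by $z\mapsto z^p$;
\item any such lift $\sigma_2$ on $U_2$, which exists because $U_2$ is affine;
\item $\sigma_3$ on $A[[Q]]$, given by $Q\mapsto Q^p$.
\end{itemize}
For $i=2,3$ write $\sigma_i(z)=z^p\exp(p\rho_i)$, over $U_1\cap U_2$ and $A[[z]]$ respectively.

The bundles $\cH$ and $\cH^\circ$, and hence $\cE$, are logarithmic Fontaine--Laffaille crystals \cite[chapters II and VI]{Fal}. Thus each $\sigma_i$ gives a horizontal semilinear map $\Phi_i$ with $\Phi_i(F^k)$ divisible by $p^k$, and the $p^{-k}\Phi_i(F^k)$ generate the bundle. On $\cH$ we have $\langle\Phi_ia,\Phi_ib\rangle=p\,\sigma_i\langle a,b\rangle$. We let $\Phi_i$ act on forms through $\sigma_i^*$, which is divisible by $p$ on $\Olog$.

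On the Tate curve, for $i=1,3$, we have \cite[appendix 2]{Katz}
\begin{equation}\label{eq:tate}
\Phi_ie_1=e_1,\qquad\Phi_ie_0=p\,e_0+\log(\sigma_i(q)/q^p)\,e_1.
\end{equation}
It follows that on $\cH^\circ$,
\begin{equation}\label{eq:perPhi}
\per\circ\,\Phi_i=p\,\sigma_i\circ\per.
\end{equation}
Indeed, both sides are horizontal forms on $\sigma_i^*\cH^\circ$, so they are determined by their values at $z=0$. There they agree by \eqref{eq:Rinfty} and the relation $R\Phi_i=p\,\Phi_iR$.

Say that a cocycle $(\eta_1,\eta_2,\tau)$ lies in $F^k$ if $\eta_i\in F^{k-1}\otimes\Olog$ and $\tau\in F^k$. For $0\leq k\leq3$ and $\eta_2=e\,dz/z$, the divided Frobenius of such a cocycle is
\begin{equation}\label{eq:phi}
\phi^k(\eta_1,\eta_2,\tau)=p^{-k}\Big(\Phi_1\eta_1,\ \Phi_2\eta_2,\ \Phi_1\tau+\sum_{j\geq1}\frac{(p\rho_2)^j}{j!}\,\Phi_1\nabla_\theta^{j-1}e\Big).
\end{equation}

\begin{thm}[Faltings, Fontaine--Laffaille]\label{thm:FL}
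$\IH(\cE)=\sum_{k=0}^3A\,\phi^k\big(F^k\IH(\cE)\big)$.
\end{thm}

In detail, this may be checked after the faithfully flat, $\sigma$-equivariant extension from $A$ to the Witt vectors of an algebraic closure of $A/p$. The crystal $\cE$ has Hodge weights in $[0,2]$, and $2+1\leq p-2$. By \cite[theorem 4.1]{Fal} in its logarithmic form, the first cohomology of $\cE$ is then a Fontaine--Laffaille module, that is, it is generated by the images of the $\phi^k$. Such modules form an abelian category \cite[\S1]{FL}. The submodule $\IH(\cE)$ is the kernel of a morphism in this category, namely the residue map to $(\cE|_\Delta/\im R)(-1)$.

\begin{lem}\label{lem:xi}
$\phi^2[\xi]=[\xi]$ in $\IH(\cH)$.
\end{lem}

\begin{proof}
Let $y=\phi^2[\xi]-[\xi]$. The linear form $\Res_{z=0}\circ\per$ kills $L$. It takes the value $1$ on $[\xi]$, and also on $\phi^2[\xi]$ by \eqref{eq:perPhi}. So $y\in A\otimes L$ by lemma \ref{lem:H1}.

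Let $\partial_i$ be the Gauss--Manin derivative along $v_i\partial_{v_i}$ on $\IH(\cH)$. The class $[\nabla\nu_i]$ is the image of an integer residue vector under the connecting map of
\[
0\to\cH\to\cH^\circ\to\cH^\circ/\cH\to0,
\]
and Frobenius multiplies such vectors by $p$. So $[\nabla\nu_i]$ is horizontal and fixed by $\phi^1$. By \eqref{eq:nu}, $\partial_i[\xi]=[\nabla\nu_i]$. As Frobenius is horizontal, $\partial_i\phi^2[\xi]=\phi^1\partial_i[\xi]=[\nabla\nu_i]$.

Thus $y$ is horizontal. The constants of $A$ are $\Z_p$, so $y\in L$. The rotation of the fan permutes the $v_i$ and the $\nu_i$ cyclically, fixes $\xi$, and commutes with Frobenius. It therefore fixes $y$. Averaging shows that $y$ is a multiple of $\sum_i[\nabla\nu_i]=0$.
\end{proof}

\subsection{Moments}

For $i=2,3$ put
\[
T_i(\lambda)=\sum_{j\geq1}\frac{p^{j-2}(\lambda\rho_i)^j}{j!}\,\Phi_1\nabla_\theta^{j-1}(u\omega).
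\]
The coefficients are integral, because $\Phi_1(u\omega)$ is divisible by $p$. By lemma \ref{lem:xi} and \eqref{eq:phi}, there are sections $\delta_1\in\cH(U_1)$ and $\delta_2\in\cH(U_2)$ with $\delta_2=\delta_1-T_2(1)$ and
\begin{equation}\label{eq:delta}
\nabla\delta_i=\xi-p^{-2}\Phi_i\xi.
\end{equation}
Define $\delta_3=\delta_1-T_3(1)$ over $A[[z]]$. It also satisfies \eqref{eq:delta}, by Taylor's formula $\Phi_i=\sum_j\frac{(p\rho_i)^j}{j!}\Phi_1\nabla_\theta^j$.

A primitive of $\xi$ traces a curve in the plane $\cH$, and $\delta_i$ is the displacement between this curve and its Frobenius transform. We consider the moments of the strip between the two curves. For a section $b$ of $\cH$ and $k=0,1,2$, set
\[
\mu_k(b)=\frac{5\,b^k}{k!}\left(\frac{\langle b,\xi\rangle}{k+1}-\frac{\langle b,\nabla b\rangle}{k+2}\right)\in\Sym^k\cH\otimes\Olog.
\]
Neither $\xi$ nor $\Phi_2\xi$ has a pole on $U_2$. By \eqref{eq:delta}, the forms $\mu_k(\delta_2)$ have no poles on $U_2$ either.

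\begin{lem}\label{lem:moments}
For $i=2,3$ and $k=0,1,2$ there are sections $\tau_{i,k}$ of $\Sym^k\cH[1/p]$, over $U_1\cap U_2$ and $A[[z]]$ respectively, such that
\begin{equation}\label{eq:moments}
\mu_k(\delta_i)-\mu_k(\delta_1)=\nabla\tau_{i,k}-\tau_{i,k-1}\,\xi,\qquad\tau_{i,-1}=0.
\end{equation}
They are integral unless $(p,k)=(7,2)$. In that case $\tau_{i,2}-\frac17\Phi_1y_i$ is integral for some integral section $y_i$ of $\Sym^2\cH$.
\end{lem}

\begin{proof}
Fix $i$ and let $b=\delta_1-T_i(\lambda)=\sum_jb_j\lambda^j$. A dot denotes $d/d\lambda$. Put
\[
\pi_k=\frac{5\,b^k\,\langle\dot b,b\rangle}{k!\,(k+2)},\qquad\pi_{-1}=0,\qquad\tau_{i,k}=\int_0^1\pi_k\,d\lambda.
\]
As $\cH$ has rank two, $\langle b,c\rangle\dot b=\langle\dot b,c\rangle b-\langle\dot b,b\rangle c$ for every $c$. Using this with $c=\xi$ and $c=\nabla b$, we find
\[
\frac d{d\lambda}\mu_k(b)=\frac{5\,b^k}{k!}\langle\dot b,\xi-\nabla b\rangle+\nabla\pi_k-\pi_{k-1}\xi.
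\]
Let $e=p^{-1}\sum_{j\geq0}\frac{(p\lambda\rho_i)^j}{j!}\Phi_1\nabla_\theta^j(u\omega)$. Then $\dot b=-\rho_ie$, and by \eqref{eq:delta}, $\xi-\nabla b=e\,(dz/z+\lambda\,d\rho_i)$. So the first term on the right vanishes, and integration gives \eqref{eq:moments}.

Up to a unit, $\tau_{i,k}$ is the sum of the terms
\[
\frac{5j}J\,b_{j_1}\cdots b_{j_k}\langle b_j,b_l\rangle,\qquad j\neq l,\quad J=j_1+\dots+j_k+j+l.
\]
For $j\geq3$ we have $\ord_pb_j\geq j-2-\ord_p(j!)\geq(j-2)/2$. So if some index is at least $3$, the product of the $b$'s has valuation at least $\max(1,(J-8)/2)\geq\ord_pJ$. These terms are integral and tend to $0$.

If all indices are at most $2$, then $J\leq2k+3\leq7$. Because of the factor $5$, a denominator occurs only for $p=J=7$ and $k=2$. The corresponding terms add up to a $\Z_7$-multiple of $\frac17b_2^2\langle b_2,b_1\rangle$, and hence of
\[
\tfrac17\,\rho_i^7\,\Phi_1\big(\langle\nabla_\theta(u\omega),u\omega\rangle\,(\nabla_\theta(u\omega))^2\big).
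\]
Since $\rho_i^7\equiv\sigma_1(\rho_i)$ modulo $7$, this has the stated form.
\end{proof}

\subsection{The generating series as a cohomology class}

Write $\Theta=Q\partial_Q$ and
\[
G=\sum_\gamma G_\gamma\,v^\gamma Q^{w(\gamma)}.
\]
Let $\cL\subset A[[Q]]$ be the $A$-module of series $a$ such that
\[
a\,dt\equiv\per(\eta_1)\mod d\,A[[Q]]
\]
for some admissible cocycle $(\eta_1,\eta_2,\tau)$ with values in $\cE$. It contains $\Theta A[[Q]]$. It also contains $\cF$, because $\per(\nu\xi)=\per(\nu)\,dt$ for $\nu\in V$.

Taylor's formula shows that for all $a\in A[[Q]]$,
\begin{equation}\label{eq:change}
p^{-1}\sigma_1^*(a\,dt)\equiv p^{-1}\sigma_3^*(a\,dt)=\sigma_3(a)\,dt\mod d\,A[[Q]].
\end{equation}

\begin{prop}\label{prop:class}
$5G\in\cL+p^2\sigma_3(\cL)$.
\end{prop}

\begin{proof}
\emph{Step 1: two global primitives.} By \eqref{eq:moments}, the triple $(\mu_0(\delta_1),\mu_0(\delta_2),\tau_{2,0})$ is a cocycle for the complex $\cO\to\Omega^1(\log\infty)$ on $\IP^1_A$. The first cohomology of this complex is zero. So there are functions $f_i$ on $U_i$ with
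\begin{equation}\label{eq:f}
df_i=\mu_0(\delta_i),\qquad f_2-f_1=\tau_{2,0}.
\end{equation}
By \eqref{eq:moments} again, the forms $\mu_1(\delta_i)+f_i\xi$ and the section $\tau_{2,1}$ make up a cocycle with values in $\cH$. It has no poles along $\Delta$. By lemma \ref{lem:H1}, its class is $c[\xi]+[\nabla\nu]$ with $c\in A$ and $\nu\in V$. Subtract $c$ from both $f_i$. Then there are $\epsilon_i\in\cH^\circ(U_i)$ with
\begin{equation}\label{eq:eps}
\nabla\epsilon_i=\mu_1(\delta_i)+f_i\xi,\qquad\epsilon_2-\epsilon_1=\tau_{2,1}.
\end{equation}

Over $A[[z]]$, put $f_3=f_1+\tau_{3,0}$ and $\epsilon_3=\epsilon_1+\tau_{3,1}$. By \eqref{eq:moments}, the differential equations in \eqref{eq:f} and \eqref{eq:eps} also hold for $i=3$. Moreover, the $\cE$-valued forms $\eta_i=\mu_2(\delta_i)+\epsilon_i\xi$ satisfy
\begin{equation}\label{eq:eta}
\eta_i-\eta_1=\nabla\tau_{i,2}\qquad(i=2,3).
\end{equation}

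\emph{Step 2: the expansion at $\infty$.} Theorem \ref{thm:mirror} gives
\[
p^{-1}\log(\sigma_3(q)/q^p)=-\Theta^3G.
\]
Hence $\nabla\delta_3=(\Theta^3G)\,e_1\,dt$ by \eqref{eq:tate} and \eqref{eq:delta}. Write $\delta_3=ge_0+he_1$. Then $dg=0$ and $dh+g\,d\log q=(\Theta^3G)\,dt$. Taking residues gives $g=0$, so $\Theta h=\Theta^3G$.

Equations \eqref{eq:f} and \eqref{eq:eps} now read
\[
\Theta f_3=5h,\qquad\nabla\epsilon_3=\big(f_3e_0+\tfrac52h^2e_1\big)\,dt.
\]
In particular $\Theta\per(\epsilon_3)=f_3$. Being in the image of $\Theta$, both $5h$ and $f_3$ vanish at $Q=0$. So $\nabla\epsilon_3$ has no residue, and \eqref{eq:Rinfty} shows that $\per(\epsilon_3)$ vanishes at $Q=0$ too. All constants of integration are thus zero, and $\per(\epsilon_3)=5G$. Since $\per(\delta_3)=0$,
\[
\per(\eta_3)=5G\,dt.
\]
The series $\per(\tau_{3,2})$ is integral by lemma \ref{lem:moments} and, for $p=7$, by \eqref{eq:perPhi}. So \eqref{eq:eta} gives $\per(\eta_1)\equiv5G\,dt$ modulo $d\,A[[Q]]$.

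\emph{Step 3: the cocycle.} Let $Z=(\eta_1,\eta_2,\tau_{2,2})$. The form $\eta_2$ has no poles. If $p\neq7$, then $Z$ is an admissible cocycle, and $5G\in\cL$.

Let $p=7$. The sheaf of admissible forms with values in $\Sym^2\cH$ has graded pieces $\cO(1)$, $\cO(m-1)$ and $\cO(m-3)$, so its $\hhh^1$ vanishes. Therefore the section $y_2$ of lemma \ref{lem:moments} is the last entry of an admissible cocycle $Y=(\eta_1',\eta_2',y_2)$. By \eqref{eq:phi}, $Z-\frac17\phi^0Y$ is integral. It is admissible, since $\im R$ is a direct summand of $\cE|_\Delta$ that is stable under Frobenius.

Write $\per(\eta_1')=a\,dt$, so that $a\in\cL$. By \eqref{eq:perPhi} and \eqref{eq:change}, $\per(\frac17\Phi_1\eta_1')\equiv7^2\sigma_3(a)\,dt$. Hence $5G-7^2\sigma_3(a)\in\cL$.
\end{proof}

\section{Divisibility}\label{sec:div}

The ring $A$ is free over $\sigma(A)$ on the monomials in the $v_i$ with exponents in $[0,p-1]$. For $c\in A$, define $\psi(c)$ by requiring that $\sigma(\psi(c))$ be the coefficient of the monomial $1$. Put
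\[
\Psi\Big(\sum_kc_kQ^k\Big)=\sum_k\psi(c_{pk})\,Q^k.
\]
For $c\in A$ and $a\in A[[Q]]$ we have
\begin{equation}\label{eq:Psi}
\Psi(c\,\sigma_3(a))=\psi(c)\,a,\qquad\Psi\Theta a=p\,\Theta\Psi a.
\end{equation}
A class $\gamma$ is divisible by $p$ exactly when all $D_i\cdot\gamma$ are. Hence
\[
\Psi^rG=\sum_\gamma G_{p^r\gamma}\,v^\gamma Q^{w(\gamma)}.
\]

\begin{lem}\label{lem:Psi}
$\Psi\big(\cL+p^2\sigma_3(\cL)\big)\subset\cF+p\cL$.
\end{lem}

\begin{proof}
Since $\Psi\sigma_3$ is the identity, it suffices to treat $a\in\cL$. By theorem \ref{thm:FL}, a class giving rise to $a$ can be written as $\sum_jc_j\phi^{k_j}[Y_j]$, with $c_j\in A$ and $Y_j$ an admissible cocycle in $F^{k_j}$. Let $g_j\,dt$ be the image under $\per$ of the first entry of $Y_j$, so that $g_j\in\cL$. By \eqref{eq:perPhi}, \eqref{eq:phi} and \eqref{eq:change},
\[
a=\sum_jp^{3-k_j}c_j\,\sigma_3(g_j)+\Theta a'
\]
for some $a'\in A[[Q]]$. By \eqref{eq:Psi},
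\[
\Psi a=\sum_jp^{3-k_j}\psi(c_j)\,g_j+p\,\Theta\Psi a'.
\]
All terms lie in $p\cL$, except possibly those with $k_j=3$. For these, $Y_j$ is a global section of $F^2\cE\otimes\Olog$. Its residue along $\Delta$ lies in $F^2\cE\cap\im R=0$. So $Y_j=\nu\xi$ with $\nu\in V$, and $g_j\in\cF$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
We prove \eqref{eq:goal} for $\IP^2$, $\IP^1\times\IP^1$ and $S_6$, in this order. In each case we first note that
\begin{equation}\label{eq:low}
5\,G_{p^r\gamma}\in p^r\Z_{(p)}\qquad\text{for }r\geq1\text{ and }0<w(\gamma)\leq m-2.
\end{equation}
By (A), only nef and big classes need to be considered. On the first two surfaces there are none in this range. The nef classes of $S_6$ are generated by three conic classes, of degree $2$, and two pull-backs of the line of $\IP^2$, of degree $3$. So a nef and big class of degree at most $4$ is one of the latter, or a sum of two distinct conic classes. It is thus pulled back from $\IP^2$ or $\IP^1\times\IP^1$, and \eqref{eq:low} follows from (B) and the earlier cases.

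Let $G^{(r)}=5p^{-r}\Psi^rG$. We show by induction that $G^{(r)}\in\cL+p^2\sigma_3(\cL)$. The case $r=0$ is proposition \ref{prop:class}. Given the claim for $r$, lemma \ref{lem:Psi} yields
\[
\Psi G^{(r)}=g+pa,\qquad g\in\cF,\quad a\in\cL.
\]
The left side has no constant term, and by \eqref{eq:low} it vanishes modulo the ideal $(p,Q^{m-1})=(p,z^{m-1})$. So does $g$. By lemma \ref{lem:jets}, $g\in p\cF\subset p\cL$. Therefore $G^{(r+1)}\in\cL$, which completes the induction.

In particular, every $G^{(r)}$ lies in $A[[Q]]$. A Laurent polynomial in the $v_i$ with rational coefficients lies in $A$ only if its coefficients lie in $\Z_{(p)}$. This proves \eqref{eq:goal}, and with it theorem \ref{thm:main} and corollary \ref{cor:main}.
\end{proof}

\end{document}
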